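\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\Fh}{\widehat{F}}
\newcommand{\fh}{\widehat{f}}
\newcommand{\lh}{\widehat{\lambda}}
\newcommand{\sh}{\widehat{\sigma}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ps}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Optimal calibration of linear estimators\\ beyond least squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the data-driven choice among linear estimators in non-parametric regression when the error is measured in $\ell_p$ norm, $1\le p\le2$. For $p=2$, Mallows' $C_L$ calibrated by minimal penalties is known to satisfy an oracle inequality with leading constant close to one. We determine the best leading constant for every $p$, both when one estimator must be selected and when estimators may be combined. The two constants are norms of operators built from conditional expectations. They are $3$ and $2$ for $p=1$, and they equal one only for $p=2$. Both are reached with a remainder of nearly parametric order and an estimated noise variance. The same analysis settles the question of universally optimal smoothing in kernel density estimation: no rule matches the best bandwidth in $L_1$ for all densities, and the best factor that an estimator can guarantee is exactly~$2$.
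\end{abstract}

\section{Introduction}

Most smoothing methods come with a parameter, such as a bandwidth or a regularization strength, which has to be chosen from data. The strongest guarantee for such a choice is an oracle inequality with leading constant close to one: to first order, nothing is lost by not knowing the best parameter. Arlot and Bach \cite{AB} proved this guarantee for general families of linear estimators and unknown noise variance, and suggested that it should extend to many other learning frameworks. Their proof, like those before it \cite{Li,Kneip}, relies on the quadratic loss.

In this paper, we ask what can be achieved for other losses. The question is an old one in density estimation. Stone \cite{Stone} showed in 1984 that cross-validation matches the best bandwidth in $L_2$ for every bounded density. In $L_1$, the best bandwidth can be matched under smoothness conditions \cite{HW,Dev}. Devroye and Lugosi \cite{DL96,DL01} found a rule which loses at most a factor $3$ for all densities. To the best of our knowledge, it has remained unknown whether some rule reaches the factor~$1$.

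The main contribution of the paper is to identify the optimal leading constants for all $\ell_p$ losses with $1\le p\le2$. For procedures which may combine the estimators, the optimal constant is
\begin{equation}\label{eq.cp}
c_p:=\sup_V\frac{\norm{V-\E V}_p}{\norm{V}_p}\enspace,
\end{equation}
where $V$ ranges over nonzero real random variables in $L_p$. For procedures which must select one of them, it is a related constant $s_p$ defined in Section~\ref{sec.heur}. Section~\ref{sec.main} gives algorithms reaching these constants (Theorem~\ref{thm.oracle}) and matching lower bounds (Theorem~\ref{thm.lower}). Finally, Theorem~\ref{thm.kde} shows that $c_p$ is also the exact asymptotic price of competing with the best kernel density estimator. Since $c_1=2$, the question above has a negative answer, and Stone's theorem fails in $L_p$ for every finite $p\ne2$.

\section{Linear estimators}

In this section, we fix the statistical setting and recall the families it covers.

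\subsection{Framework and notation}

We observe $Y=F+\varepsilon\in\R^n$, with $n\ge2$, where the signal $F$ is deterministic and $\varepsilon$ is centered noise of variance $\sigma^2$. A finite family of deterministic matrices $(A_\lambda)_{\lambda\in\Lambda}$, of cardinality $M\ge 2$, defines the estimators $\Fh_\lambda=A_\lambda Y$.

Norms and scalar products of vectors are normalized:
\[
\norm{u}_p^p=\frac1n\sum_{i=1}^n|u_i|^p\enspace,\qquad \ps{u}{v}=\frac1n\sum_{i=1}^nu_iv_i\enspace.
\]
For a random variable $V$, we write $\norm{V}_p^p=\E|V|^p$. Unless stated otherwise, $p\in[1,2]$, and $p'\in[2,\infty]$ is its conjugate exponent. For $d\neq0$, let
\[
\psi(d):=\sign(d)\,|d|^{p-1}/\norm{d}_p^{p-1}\enspace,
\]
computed coordinatewise with $\sign(0)=0$, and let $\psi(0)=0$. Then $\ps{\psi(d)}{d}=\norm{d}_p$ and $\norm{\psi(d)}_2\le\norm{\psi(d)}_{p'}\le1$.

\subsection{Examples}

\paragraph{Projection estimators.} The matrix $A_\lambda$ projects onto a model, for instance the trigonometric polynomials of degree at most $\lambda$.

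\paragraph{Kernel ridge regression and smoothing splines.} Here $A_\lambda=K(K+n\lambda I)^{-1}$ for a kernel matrix $K$, and $\lambda$ ranges over a grid. The index may also include the choice of $K$.

\paragraph{Local averaging.} Each row of $A_\lambda$ is a vector of weights, as for Nadaraya-Watson and nearest-neighbor estimators.

\section{Linear estimator selection in $\ell_p$}\label{sec.heur}

We look for procedures $\Fh$ such that, for every $F$,
\begin{equation}\label{eq.oracle}
\E\norm{\Fh-F}_p\le C\,\min_{\lambda\in\Lambda}\E\norm{\Fh_\lambda-F}_p+\rho_n\enspace,
\end{equation}
with $\rho_n$ close to $\sigma n^{-1/2}$ and $C$ as small as possible. We call $\Fh$ a \emph{selector} if $\Fh=\Fh_{\lh}$ for some data-driven, possibly randomized, $\lh\in\Lambda$.

\subsection{Where unbiased risk estimation stops}

For two vectors $g$ and $g'$, the difference $\norm{g-F}_2^2-\norm{g'-F}_2^2$ is an affine function of $F$, so it can be estimated at the parametric rate. This fact underlies Mallows' $C_L$ and cross-validation, and it has no analogue for $p\ne2$.

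Suppose for instance that $F_i=\delta V_i$, with $V_i$ independent copies of a bounded variable $V$ and $n^{-1/2}\ll\delta/\sigma\ll n^{-1/4}$. The data reveal $\E V$, but they cannot tell whether $V$ is constant. If it is, the sample mean has loss $o(\delta)$, so any procedure competing with the sample mean must output nearly $\delta\,\E V$. If it is not, this output has loss about $\delta\norm{V-\E V}_p$, whereas the null estimator has loss about $\delta\norm{V}_p$. Hence the constant in Eq.~\eqref{eq.oracle} cannot be below $c_p$.

\subsection{Optimal leading constants}

We will show that this obstruction is the only one. Let $g$ be the best candidate. If $\nu$ were a conditional mean of $F$, given a partition of the coordinates on which $g$ is constant, then we would have $\norm{F-\nu}_p\le c_p\norm{F-g}_p$. Lemma~\ref{le.center} shows that a single linear inequality already gives this conclusion:
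\begin{equation}\label{eq.test}
\ps{\psi(\nu-g)}{\nu-F}\le0\enspace.
\end{equation}
Since Eq.~\eqref{eq.test} is linear in $F$, it can be tested from data, for all candidates at once. It remains to find a vector $\nu$ which passes these tests and is simple enough not to overfit.

A selector cannot output $\nu$. In the worst case, the candidates look like independent perturbations of $\nu$, and the data do not show which of them resembles $F$. This leads to
\begin{equation}\label{eq.sp}
s_p:=\sup\frac{\norm{U+a'}_p}{\norm{U+a}_p}\enspace,
\end{equation}
where the supremum is over pairs $(U,a)$ in $L_p$ with $\E[U\mid a]=0$ and $U+a\ne0$, and $a'$ is a copy of $a$ independent of $(U,a)$.

\begin{proposition}\label{pro.const}
For $p\in[1,\infty)$, we have $1\le c_p\le2$, and $c_p=1$ if and only if $p=2$. For $p\in[1,2]$, we have $c_p\le s_p\le3^{2/p-1}$. Moreover, $c_1=2$ and $s_1=3$.
\end{proposition}

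Proposition~\ref{pro.const} is proved in Appendix~\ref{A.first}. The constant $c_p$ is classical in the geometry of Banach spaces. Franchetti \cite{Fra} showed that, for $1<p<\infty$,
\[
c_p=\max_{0\le\alpha\le1}\big(\alpha^{p-1}+(1-\alpha)^{p-1}\big)^{1/p}\big(\alpha^{p'-1}+(1-\alpha)^{p'-1}\big)^{1/p'}\enspace.
\]
For instance, $c_{3/2}\approx1.10$ and $c_{4/3}\approx1.21$. Our proofs do not use this formula.

\subsection{Related work}

For the quadratic loss, oracle inequalities for linear or affine estimators are proved in \cite{Li,Kneip,AB,BGH,Bel,Peng}; see \cite{Arl} for a survey of minimal penalties. For $L_p$ losses, Goldenshluger \cite{Gol} obtains the constant $3$ by extending the minimum distance method of \cite{Yat,DL01}. The method of Goldenshluger and Lepski \cite{GL} gives optimal rates, without aiming at the best constant.

The closest earlier results concern learning a distribution in total variation from a finite list of hypotheses. There, Bousquet, Kane and Moran \cite{BKM} proved that the optimal factor is $3$ for selection and $2$ in general; see \cite{BBEKM} for the sample complexity and \cite{AACS} for randomized selection. The lower bound $2$ is due to Chan et al.\ \cite{CDSS}. These are the analogues of our values $s_1$ and $c_1$.

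Several of our tools are borrowed. Hiding a random fine-scale perturbation is the idea behind the lower bounds of \cite{CDSS,BKM}. Correcting an estimate until it passes a family of linear tests is the principle of \cite{BKM}, of regularity lemmas \cite{TTV} and of multicalibration \cite{HKRR}; we implement it by mirror descent \cite{NY}. Splitting a Gaussian observation by adding noise is a standard device in aggregation \cite{Nem}.

\section{Main results}\label{sec.main}

This section presents two algorithms, followed by their guarantees and the matching lower bounds.

\subsection{Algorithms}\label{sec.algo}

Both algorithms take as input $Y$, the matrices $A_\lambda$, an estimate $\sh^2$ of $\sigma^2$ computed from $Y$, and a tolerance $\eta\in(0,1/4]$. Let $\tau^2$ be the largest number of the form $e^{k/\sqrt n}$, $k\in\mathbb Z$, not exceeding $\sh^2$. Draw $\xi\sim\mathcal N(0,I)$ independently of $Y$, and define the candidates and the validation vector by
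\begin{equation}\label{eq.split}
g_\lambda=A_\lambda(Y+\eta\tau\xi)\enspace,\qquad Z=Y-\tau\xi/\eta\enspace.
\end{equation}

\paragraph{Aggregation.} Append $Y+\eta\tau\xi$ to the list of candidates. Set
\[
\beta=\min\Big\{\frac1{p-1},\,1+\ln n\Big\}\enspace,\qquad T=\lceil\beta/\eta^2\rceil\enspace,\qquad J(z)=\norm{z}_{\beta+1}^{1-\beta}\sign(z)|z|^\beta\enspace,
\]
with $J(0)=0$. Let $\mathcal R=\{2^k\tau/\sqrt n:0\le k\le\lceil\log_2n\rceil\}$ be a grid of radii. The violation of Eq.~\eqref{eq.test} is measured by
\[
S(\nu)=\max_\lambda\ps{\psi(\nu-g_\lambda)}{\nu-Z}\enspace.
\]
\begin{enumerate}
\item For each candidate $g$ and each $R\in\mathcal R$, start from $z_0=0$. For $t=0,\dots,T-1$, set $\nu_t=g+J(z_t)$, choose $\lambda_t$ attaining the maximum in $S(\nu_t)$, and set
\[
z_{t+1}=z_t-\frac{R}{\sqrt{\beta T}}\,\psi(\nu_t-g_{\lambda_t})\enspace.
\]
\item Among all the vectors $\nu_t$ computed in step 1, output one with smallest $S$. Call it $\Fh$.
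\end{enumerate}
Given the candidates, this takes $O(M^2nT\ln n)$ operations.

\paragraph{Selection.} Set $T'=\lceil4/\eta\rceil$.
\begin{enumerate}
\item From the candidates $(g_\lambda)_{\lambda\in\Lambda}$, build the set $\Psi'$ of test vectors defined in Appendix~\ref{A.sel}. For $G\in\R^n$, let $W(G)=\max_{\varphi\in\Psi'}|\ps{\varphi}{G-Z}|$.
\item Find a probability vector $\pi$ on $\Lambda$ such that, for all $G\in\R^n$,
\begin{equation}\label{eq.pi}
\sum_{\lambda}\pi_\lambda\norm{g_\lambda-G}_p^p\le(s_p+11\eta)^p\min_\lambda\norm{g_\lambda-G}_p^p+\big(80\,T'^3\,W(G)\big)^p\enspace.
\end{equation}
\item Draw $\lh$ from $\pi$ and output $\Fh_{\lh}$.
\end{enumerate}
Proposition~\ref{pro.sel} shows that such a $\pi$ always exists. We make no claim on the cost of computing it.

\subsection{Assumptions}

The upper bounds use the following assumptions.
\begin{itemize}
\item[$(\mathbf{H}\mathcal N)$] The noise is Gaussian: $\varepsilon\sim\mathcal N(0,\sigma^2I)$.
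\item[$(\mathbf{HA})$] The largest singular value of every $A_\lambda$ is at most $B$.
\end{itemize}
The first lower bound concerns a sequence of families indexed by $n$, containing one estimator which removes some vector and one which preserves it.
\begin{itemize}
\item[$(\mathbf{Hsep})$] There are matrices $A_0,A_1$ in the family and a vector $u\in[-1,1]^n$ with $\norm{u}_1\ge1/2$ such that, as $n\to\infty$,
\[
\norm{A_0u}_2\to0\enspace,\qquad\norm{A_1u-u}_2\to0\enspace,\qquad\tr(A_0^\top A_0)+\tr(A_1^\top A_1)=o(\sqrt n)\enspace.
\]
\end{itemize}
These assumptions are discussed in Section~\ref{sec.discuss}.

\subsection{Oracle inequalities}

\begin{theorem}\label{thm.oracle}
Let $p\in[1,2]$, and assume $(\mathbf H\mathcal N)$ and $(\mathbf{HA})$. For $\zeta\in[0,1/2]$, define
\[
\Omega=\big\{|\sh^2/\sigma^2-1|\le\zeta\big\}\enspace,\qquad \rho=\sigma\bigg[(B+\sqrt\beta)\sqrt{\frac{\ln(Mn)}n}+\zeta\bigg]\enspace.
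\]
There is an absolute constant $L$ such that, for every $F\in\R^n$ and $\eta\in(0,1/4]$,
\begin{align}
\E\big[\norm{\Fh-F}_p\un_\Omega\big]&\le(c_p+L\eta)\,\E\min_{\lambda\in\Lambda}\norm{\Fh_\lambda-F}_p+L\eta^{-2}\rho\enspace,\label{eq.agg}\\
\E\big[\norm{\Fh_{\lh}-F}_p\un_\Omega\big]&\le(s_p+L\eta)\,\E\min_{\lambda\in\Lambda}\norm{\Fh_\lambda-F}_p+L\eta^{-5}\rho\enspace.\label{eq.sel}
\end{align}
\end{theorem}

Theorem~\ref{thm.oracle} is proved in Appendix~\ref{A.oracle}. The benchmark is the best estimator computed on the original data, not on the perturbed data.

When $\sigma$ is known, we take $\sh=\sigma$ and $\zeta=0$, so the indicator disappears. When it is unknown, we can use the minimal penalty estimator. Under the assumptions of \cite[Theorem~1]{AB}, it satisfies $\Prob(\Omega^c)=O(n^{-2})$ with $\zeta=O(\sqrt{\ln(n)/n})$, which leaves the order of $\rho$ unchanged.

\subsection{Lower bounds}

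\begin{theorem}\label{thm.lower}
Let $p\in[1,2]$, assume $(\mathbf H\mathcal N)$ with $\sigma=1$ known, and let $\rho_n=o(n^{-1/4})$.
\begin{enumerate}
\item[(i)] Assume $(\mathbf{Hsep})$. If some estimators satisfy Eq.~\eqref{eq.oracle} for all $F\in\R^n$ and all large $n$, then $C\ge c_p$.
\item[(ii)] For every $C<s_p$, there is a sequence of families, of fixed cardinality and satisfying $(\mathbf{HA})$ with $B=2$ for large $n$, for which no selectors satisfy Eq.~\eqref{eq.oracle} for all $F\in\R^n$ and all large $n$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm.lower} is proved in Appendix~\ref{A.lower}. Thus neither constant in Theorem~\ref{thm.oracle} can be lowered, even with a known variance and a much larger remainder.

\subsection{Kernel density estimation}

In Theorem~\ref{thm.lower}, the unfavorable signal changes with $n$. The classical question on bandwidth choice is more demanding for a lower bound, since the density is fixed while $n$ grows. Let $X_1,\dots,X_n$ be independent with density $f$ on $\R$, and let $\norm{\cdot}_p$ now be the norm of $L_p(\R)$. With $K_h=h^{-1}K(\cdot/h)$, define
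\[
f_{n,h}=\frac1n\sum_{i=1}^nK_h(\cdot-X_i)\enspace,\qquad R_n^\star(f)=\inf_{h>0}\E\norm{f_{n,h}-f}_p\enspace.
\]
Let $\mathcal D$ be the set of densities supported on $[0,1]$ with values in $[1/2,3/2]$ on that interval. It is a complete metric space for the $L_\infty$ distance.

\begin{theorem}\label{thm.kde}
\leavevmode
\begin{enumerate}
\item[(i)] Let $p\in[1,\infty)$, and let $K\in L_1\cap L_\infty$ with $\int K=1$. For every sequence of estimators $\fh_n$, possibly randomized,
\[
\limsup_{n\to\infty}\frac{\E\norm{\fh_n-f}_p}{R_n^\star(f)}\ge c_p
\]
for all $f$ in a dense $G_\delta$ subset of $\mathcal D$.
\item[(ii)] Let $p\in[1,2]$, and let $K$ be an even, Lipschitz, compactly supported probability density. There is a sequence of estimators $\fh_n$ such that
\[
\limsup_{n\to\infty}\frac{\E\norm{\fh_n-f}_p}{R_n^\star(f)}\le c_p
\]
for every density $f$ if $p=1$, and for every bounded density $f$ if $p>1$.
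\end{enumerate}
\end{theorem}

Theorem~\ref{thm.kde} is proved in Appendix~\ref{A.kde}.

\subsection{Discussion of the assumptions}\label{sec.discuss}

\paragraph{Gaussian noise and linearity.} They are used only to split the observation in Eq.~\eqref{eq.split}, and to compare $g_\lambda$ with $\Fh_\lambda$. The analysis of both algorithms is otherwise deterministic (Propositions~\ref{pro.agg} and~\ref{pro.sel}). It therefore applies to arbitrary candidates when a validation sample is available, which is how we prove Theorem~\ref{thm.kde}(ii).

\paragraph{Assumption $(\mathbf{HA})$.} It holds with $B=1$ for projections and kernel ridge regression. No symmetry, ordering or commutation of the matrices is required.

\paragraph{Assumption $(\mathbf{Hsep})$.} It holds for standard families. For trigonometric projections on a regular design, take the degrees $0$ and $1$, with $u_i=\cos(2\pi i/n)$. For Nadaraya-Watson estimators on the same design with the Epanechnikov window, take the bandwidths $n^{-1/16}$ and $n^{-1/4}$, with $u_i=\cos(2\pi n^{1/8}i/n)$.

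\subsection{Main consequences and comparison with previous results}

\paragraph{Oracle inequalities.} For $p=2$, Theorem~\ref{thm.oracle} has a leading constant close to one, as in \cite{AB}. For $1<p<2$, it replaces the constant $3$ of \cite{Gol} by the optimal constants. At $p=3/2$, they are about $1.10$ for aggregation and at most $1.45$ for selection. The factor $2$ of \cite{BKM} comes from the triangle inequality, which does not give these values.

\paragraph{Bandwidth choice.} A kernel estimator with a data-driven bandwidth is a particular estimator. By Theorem~\ref{thm.kde}(i), every such rule loses a factor at least $2$ in $L_1$ on a generic density of $\mathcal D$, whatever the kernel. Theorem~\ref{thm.kde}(ii) improves the factor $3$ of \cite{DL96} to the optimal factor $2$, using an estimator which is no longer a kernel estimator. The lower bounds of \cite{CDSS,BKM} do not imply (i), because their hypotheses and their hard distribution depend on the sample size.

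\section{Conclusion}

\paragraph{The role of least squares.} Among the $\ell_p$ losses studied here, first-order optimal calibration for all signals is possible only when $p=2$. For the other values of $p$, no penalty or resampling scheme achieves it, and the unavoidable loss is the cost of replacing a random variable by its mean.

\paragraph{Future directions.} We have not determined the best factor for rules which must output a bandwidth of a given kernel; in $L_1$, for the kernels covered by \cite{DL96}, it lies between $2$ and $3$. For $p>2$, Theorem~\ref{thm.kde}(i) has no matching upper bound here. It would also be useful to have an efficient selector reaching $s_p$.

\appendix
\section*{Appendix}

\section{Notation and first computations}\label{A.first}

By density, the suprema in Eq.~\eqref{eq.cp} and~\eqref{eq.sp} can be restricted to finitely valued variables. By density and scaling, the first one can further be restricted to variables $V$ uniformly distributed on a finite list of numbers with mean one.

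\begin{proof}[Proof of Proposition~\ref{pro.const}]
A centered $V$ gives $c_p\ge1$, the triangle and Jensen inequalities give $c_p\le2$, and clearly $c_2=1$. Let $V$ be Bernoulli with parameter $\alpha$. For $p=1$, the ratio in Eq.~\eqref{eq.cp} is $2(1-\alpha)$, so $c_1=2$. The derivative of $x\mapsto\E|V-x|^p$ at $x=\alpha$ is
\[
p\alpha(1-\alpha)\big(\alpha^{p-2}-(1-\alpha)^{p-2}\big)\enspace.
\]
It is nonzero if $\alpha=1/3$ and $p\ne2$. Some shift of $V$ then has a ratio larger than one.

For a fixed $\sigma$-field $\mathcal G$, consider the linear map sending $V$ to $V-\E[V\mid\mathcal G]$ plus an independent copy of $\E[V\mid\mathcal G]$. It is an isometry in $L_2$ and has norm at most $3$ in $L_1$. The Riesz-Thorin theorem, with $V=U+a$ and $\mathcal G=\sigma(a)$, gives $s_p\le3^{2/p-1}$.

Conversely, given $V$, let $(U,a)=(V-\E V,\E V)$ on an independent event of probability $q$, and $(U,a)=(0,0)$ otherwise. Letting $q\to0$ yields
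\[
s_p^p\ge\big(\E|V-\E V|^p+|\E V|^p\big)/\E|V|^p\enspace.
\]
Hence $s_p\ge c_p$, and Bernoulli variables with $\alpha\to0$ give $s_1\ge3$.
\end{proof}

The next lemma turns the test \eqref{eq.test} into a risk bound. It holds in $L_p(\mu)$ for any measure $\mu$, with $\psi$ and $\ps{\cdot}{\cdot}$ defined relative to $\mu$.

\begin{lemma}\label{le.center}
If $\gamma\ge0$ and $\ps{\psi(\nu-g)}{\nu-F}\le\gamma$, then $\norm{\nu-F}_p\le c_p\norm{g-F}_p+\gamma$.
\end{lemma}

\begin{proof}
Let $d=\nu-g$ and $v=F-g$; we may assume $d\ne0$. Set $t=\ps{\psi(d)}{v}/\norm{d}_p$, so that the assumption reads $(1-t)\norm{d}_p\le\gamma$.

Under the probability measure $|d|^p\,\mathrm d\mu/\norm{d}_p^p$, the variable $V=v/d$ has mean $t$. By Eq.~\eqref{eq.cp},
\[
\int_{d\ne0}|v-td|^p\,\mathrm d\mu=\int_{d\ne0}|V-t|^p|d|^p\,\mathrm d\mu\le c_p^p\int_{d\ne0}|v|^p\,\mathrm d\mu\enspace.
\]
Since $c_p\ge1$, adding the set $\{d=0\}$ gives $\norm{v-td}_p\le c_p\norm{v}_p$.

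If $t\le1$, then $\norm{v-d}_p\le\norm{v-td}_p+(1-t)\norm{d}_p\le c_p\norm{v}_p+\gamma$. If $t>1$, then $v-d$ is a convex combination of $v$ and $v-td$, so its norm is at most $c_p\norm{v}_p$.
\end{proof}

\section{The aggregation algorithm}\label{A.agg}

Consider the aggregation algorithm with any $M\ge2$ candidates in $\R^n$ and any finite set $\mathcal R$ of positive radii. For later use, we allow $\ps{\varphi}{Z}$ to be replaced in the definition of $S$ by an arbitrary estimate $Z(\varphi)$ of $\ps{\varphi}{F}$.

Let $\Psi$ be the set of all vectors $\psi(\nu_t-g_\lambda)$ that could arise, as the starting point, the radius, the index $\lambda$ and the sequence $\lambda_0,\dots,\lambda_{t-1}$ vary. This set does not depend on $Z$, and $|\Psi|\le|\mathcal R|M^{T+2}$. Define $W=\max_{\varphi\in\Psi}|Z(\varphi)-\ps{\varphi}{F}|$.

\begin{proposition}\label{pro.agg}
For every $F\in\R^n$, every candidate $g$ and every $R\in\mathcal R$, with $r=\norm{g-F}_p$,
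\[
\ps{\psi(\Fh-g)}{\Fh-F}\le2W+4\eta\,(r^2/R+R)\enspace.
\]
\end{proposition}

\begin{proof}
Let $q'=\beta+1\in[2,p']$, let $q$ be its conjugate exponent, and set $\Phi(z)=\frac12\norm{z}_{q'}^2$. The gradient of $\Phi$ for $\ps{\cdot}{\cdot}$ is $J$. At $z\ne0$, the second derivative of $\Phi$ in a direction $w$ is at most
\[
\beta\,\norm{z}_{q'}^{2-q'}\ps{|z|^{q'-2}}{w^2}\le\beta\norm{w}_{q'}^2
\]
by H\"older's inequality. Hence $\Phi(z+w)\le\Phi(z)+\ps{J(z)}{w}+\frac\beta2\norm{w}_{q'}^2$.

Consider the run started from $g$ with radius $R$. Write $b=R/\sqrt{\beta T}$ and $\varphi_t=\psi(\nu_t-g_{\lambda_t})$. Since $\norm{\varphi_t}_{q'}\le\norm{\varphi_t}_{p'}\le1$, summing the last inequality over $t$ gives
\[
b\sum_{t<T}\ps{\varphi_t}{\nu_t-g}\le-\Phi(z_T)+\beta b^2T/2\enspace.
\]
Moreover,
\[
b\sum_{t<T}\ps{\varphi_t}{g-F}=\ps{z_T}{F-g}\le\Phi(z_T)+\tfrac12\norm{F-g}_q^2\enspace.
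\]
Either $q=p$, or $1/p-1/q\le1/q'\le1/\ln n$. In both cases, $\norm{F-g}_q\le n^{1/p-1/q}r\le er$. Adding the two displays and using $\beta/T\le\eta^2$, we get
\[
\frac1T\sum_{t<T}\ps{\varphi_t}{\nu_t-F}\le\frac{e^2r^2}{2bT}+\frac{\beta b}2\le4\eta\,(r^2/R+R)\enspace.
\]
By the choice of $\lambda_t$, we have $S(\nu_t)\le\ps{\varphi_t}{\nu_t-F}+W$. Therefore $S(\Fh)\le W+4\eta(r^2/R+R)$. Finally, $\ps{\psi(\Fh-g)}{\Fh-F}\le S(\Fh)+W$.
\end{proof}

\section{The selection algorithm}\label{A.sel}

In this section, we write $T$ for $T'=\lceil4/\eta\rceil$, and set $\Gamma=s_p^p+\eta\in(1,10]$. We first turn the definition of $s_p$ into a pointwise inequality.

\begin{lemma}\label{le.cert}
Let $x\in\R^T$ and $\Delta=\max_t|x_t-x_1|$. There is $\kappa(x)\in\R^T$ such that $\sum_t\kappa_t=0$, $|\kappa_t|\le40\,T\Delta^{p-1}$, and, for all $y\in\R^T$,
\begin{equation}\label{eq.cert}
\frac1T\sum_{t,t'}|y_t-x_{t'}|^p\le\Gamma\sum_t|y_t-x_t|^p-\sum_t\kappa_ty_t\enspace.
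\end{equation}
\end{lemma}

\begin{proof}
If $\Delta=0$, take $\kappa=0$. Otherwise, define on $\R$
\[
h_t(y)=\Gamma|y-x_t|^p-\frac1T\sum_{t'}|y-x_{t'}|^p\enspace.
\]
Since $\Gamma>1$, this function is bounded below. Its convex envelope $\breve h_t$ is thus finite, and $\breve h_t(\nu)$ is the infimum of $\E h_t(Y_t)$ over finitely valued $Y_t$ with mean $\nu$.

Fix $\nu$ and such variables $Y_t$. Draw $t$ uniformly, and put $a=\nu-x_t$ and $U=Y_t-\nu$. Then $\E[U\mid a]=0$, and Eq.~\eqref{eq.sp} gives $\sum_t\E h_t(Y_t)\ge0$. So the finite convex function $H(y)=\sum_t\breve h_t(y_t)$ is nonnegative on the line of constant vectors.

By the Hahn-Banach theorem, $H$ dominates a linear form $y\mapsto\sum_t\kappa_ty_t$ which vanishes on this line. This gives $\sum_t\kappa_t=0$ and Eq.~\eqref{eq.cert}. Now take $y_t=x_1\pm\Delta$ and all other coordinates equal to $x_1$. Then Eq.~\eqref{eq.cert} yields $|\kappa_t|\Delta\le\Gamma T(2\Delta)^p$.
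\end{proof}

For $\mathbf k=(k_1,\dots,k_T)\in\Lambda^T$ and $t\le T$, let $\kappa^{\mathbf k,t}\in\R^n$ be the vector with $i$-th coordinate $\kappa_t(g_{k_1,i},\dots,g_{k_T,i})$. The set $\Psi'$ consists of these vectors, the nonzero ones being rescaled to unit $\ell_{p'}$ norm. Thus $|\Psi'|\le TM^T$. Whenever several choices of $\kappa$ or $\pi$ are possible, we take the one with smallest Euclidean norm.

\begin{proposition}\label{pro.sel}
For all candidates and all $Z$, some probability vector $\pi$ satisfies Eq.~\eqref{eq.pi}.
\end{proposition}

\begin{proof}
Let $G_1,\dots,G_T$ be independent with an arbitrary common finitely supported law on $\R^n$. Let $k_t$ be the first index of a candidate nearest to $G_t$, and define
\[
A=\E\norm{G_2-g_{k_1}}_p^p\enspace,\qquad A^\star=\E\norm{G_1-g_{k_1}}_p^p\le A\enspace,\qquad w=\E\, W(G_1)^p\enspace.
\]
Let $\Delta\in\R^n$ be the coordinatewise maximum of the vectors $|g_{k_t}-g_{k_1}|$. We average Eq.~\eqref{eq.cert} over the $n$ coordinates. Since $\sum_t\kappa^{\mathbf k,t}=0$, we may replace $G_t$ by $G_t-Z$ in the linear term. Since $\norm{\kappa^{\mathbf k,t}}_{p'}\le40\,T\norm{\Delta}_p^{p-1}$, we obtain
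\[
\frac1T\sum_{t,t'}\norm{G_t-g_{k_{t'}}}_p^p\le\Gamma\sum_t\norm{G_t-g_{k_t}}_p^p+40\,T\norm{\Delta}_p^{p-1}\sum_tW(G_t)\enspace.
\]
Next,
\[
\norm{\Delta}_p^p\le2\sum_{t\ge2}\big(\norm{G_t-g_{k_t}}_p^p+\norm{G_t-g_{k_1}}_p^p\big)\enspace,
\]
so $\E\norm{\Delta}_p^p\le4TA$. Taking expectations and applying H\"older's inequality,
\[
(T-1)A\le\Gamma TA^\star+80\,T^3A^{1-1/p}w^{1/p}\le\Gamma TA^\star+A+(80\,T^3)^pw\enspace.
\]
We have $T/(T-2)\le1+\eta$ and $(1+\eta)\Gamma\le s_p^p+11\eta\le(s_p+11\eta)^p$. As $G_2$ is independent of $k_1$, it follows that
\begin{equation}\label{eq.bayes}
\min_\lambda\E\norm{G_1-g_\lambda}_p^p\le A\le(s_p+11\eta)^pA^\star+(80\,T^3)^pw\enspace.
\end{equation}

For $G\in\R^n$, let $v(G)\in\R^\Lambda$ have coordinates $\norm{g_\lambda-G}_p^p$ minus the right-hand side of Eq.~\eqref{eq.pi}. By Eq.~\eqref{eq.bayes}, the convex hull of the vectors $v(G)$ does not meet the open positive orthant. A separating hyperplane provides a probability vector $\pi$ with $\sum_\lambda\pi_\lambda v_\lambda(G)\le0$ for all $G$.
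\end{proof}

\section{Oracle inequalities (proof of Theorem~\ref{thm.oracle})}\label{A.oracle}

We first show that $Z$ acts as an independent validation vector, then that the perturbation barely changes the losses. Below, $L$ is an absolute constant which may change from line to line.

\subsection{Validation error}

On $\Omega$, we have $\tau^2/\sigma^2\in[1/6,3/2]$ and $|\tau^2/\sigma^2-1|\le\zeta+n^{-1/2}$. Moreover, $\tau$ belongs to a deterministic set of at most $4\sqrt n$ values. Fix a value $b$ in this set, and write
\[
\varepsilon-\frac{b\xi}\eta=N_b+\frac{\sigma^2-b^2}{\eta b}\,\xi\enspace,\qquad\text{where}\quad N_b=\varepsilon-\frac{\sigma^2\xi}{\eta b}\enspace.
\]
The Gaussian vector $N_b$ is uncorrelated with $Y+\eta b\xi$, hence independent of it. Its coordinates are independent, with variance at most $7\sigma^2/\eta^2$.

For $\tau=b$, the tests of either algorithm are functions of $Y+\eta b\xi$, and they satisfy $\norm{\varphi}_2\le1$. So each $\ps{\varphi}{N_b}$ is conditionally a centered Gaussian variable with variance at most $7\sigma^2/(\eta^2n)$.

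Let $H$ bound the number of tests, and let $W$ be the maximum of $|\ps{\varphi}{Z-F}|$ over them. The maximal inequality for sub-Gaussian variables, over all tests and all values $b$, gives
\begin{equation}\label{eq.W}
\E[W\un_\Omega]\le\frac{L\sigma}\eta\bigg(\sqrt{\frac{\ln(nH)}n}+\zeta\bigg)\enspace.
\end{equation}
We can take $\ln H\le L\beta\eta^{-2}\ln(Mn)$ for aggregation, and $\ln H\le L\eta^{-1}\ln M$ for selection.

\subsection{Effect of the perturbation}

By symmetry of $\varepsilon$ and the triangle inequality, $\E\norm{A_\lambda\varepsilon}_p\le\E\norm{\Fh_\lambda-F}_p$. Both $\sigma\norm{A_\lambda\xi}_p$ and $\norm{\Fh_\lambda-F}_p$ are $(\sigma B/\sqrt n)$-Lipschitz functions of a standard Gaussian vector. By Gaussian concentration, the variable
\[
D=\max_\lambda\big(\sigma\norm{A_\lambda\xi}_p-\norm{\Fh_\lambda-F}_p\big)_+
\]
satisfies $\E D\le L\sigma B\sqrt{\ln(M)/n}$. On $\Omega$, for every $\lambda$,
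\begin{equation}\label{eq.pert}
\big|\norm{g_\lambda-F}_p-\norm{\Fh_\lambda-F}_p\big|\le\eta\tau\norm{A_\lambda\xi}_p\le2\eta\big(\norm{\Fh_\lambda-F}_p+D\big)\enspace.
\end{equation}

\subsection{Combining the bounds}

For aggregation, let $r$ be the smallest loss of a candidate. Because of the appended candidate, $r\le\bar r:=\norm{\varepsilon+\eta\tau\xi}_2$. Let $R$ be the smallest element of $\mathcal R$ which is at least $r$, or the largest element if there is none. Then
\[
r^2/R+R\le3r+(2\tau+\bar r^2/\tau)/\sqrt n\enspace.
\]
Proposition~\ref{pro.agg} and Lemma~\ref{le.center} give
\[
\norm{\Fh-F}_p\le(c_p+12\eta)\,r+2W+(2\tau+\bar r^2/\tau)/\sqrt n\enspace.
\]
The last term, multiplied by $\un_\Omega$, has expectation at most $L\sigma/\sqrt n$. So Eq.~\eqref{eq.agg} follows from Eq.~\eqref{eq.W} and~\eqref{eq.pert}.

For selection, Eq.~\eqref{eq.pi} with $G=F$ and Jensen's inequality give
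\[
\sum_\lambda\pi_\lambda\norm{g_\lambda-F}_p\le(s_p+11\eta)\min_\lambda\norm{g_\lambda-F}_p+80\,T'^3W\enspace.
\]
Applying Eq.~\eqref{eq.pert} on both sides, and then Eq.~\eqref{eq.W}, proves Eq.~\eqref{eq.sel}. \qed

\section{Lower bounds (proof of Theorem~\ref{thm.lower})}\label{A.lower}

Both parts rely on the following fact. Add to a deterministic signal the vector $(\delta U_i)_{i\le n}$, where the $U_i$ are independent, centered and uniformly bounded. For one coordinate, the $\chi^2$ divergence between the new law of $Y_i$ and the old one is $\E\exp(\delta^2U_iU_i')-1=O(\delta^4)$, with $U_i'$ an independent copy of $U_i$. So the two laws of $Y$ are at total variation distance $o(1)$ if $n\delta^4\to0$.

\subsection{Arbitrary estimators}

Let $d_n=\tr(A_0^\top A_0)+\tr(A_1^\top A_1)$. Choose $\delta=o(n^{-1/4})$ such that $\rho_n+\sqrt{d_n/n}=o(\delta)$. At the signal $\delta u$, the risk of $A_1Y$ is at most $\delta\norm{A_1u-u}_2+\sqrt{d_n/n}=o(\delta)$. By Eq.~\eqref{eq.oracle}, $\norm{\Fh-\delta u}_p=o_{\Prob}(\delta)$ at this signal.

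Now let $F_i=\delta u_iV_i$, where the $V_i$ are independent copies of a bounded variable $V$ with mean one. By the fact above, we still have $\norm{\Fh-\delta u}_p=o_\Prob(\delta)$. The law of large numbers then gives, on average over $F$,
\[
\E\norm{\Fh-F}_p\ge\delta\big(\norm{u}_p\norm{V-1}_p-o(1)\big)\enspace.
\]
On the other hand, $\E\norm{A_0Y}_2\le\delta\norm{A_0u}_2+O(\sqrt{d_n/n})=o(\delta)$, so
\[
\E\norm{A_0Y-F}_p\le\delta\big(\norm{u}_p\norm{V}_p+o(1)\big)\enspace.
\]
We average Eq.~\eqref{eq.oracle} over $F$ and use $\norm{u}_p\ge1/2$. This yields $C\ge\norm{V-1}_p/\norm{V}_p$, and hence $C\ge c_p$.

\subsection{Selectors}

Choose a finitely valued pair $(U,a)$ with $\E[U\mid a]=0$, and an integer $M$, such that
\begin{equation}\label{eq.M}
(1-1/M)\norm{U+a'}_p>C\norm{U+a}_p\enspace.
\end{equation}
Choose values $\alpha_{k,i}$ of $a$, for $k\le M$ and $i\ge2$, such that the empirical law of $(\alpha_{1,i},\dots,\alpha_{M,i})_{2\le i\le n}$ converges to the law of $M$ independent copies of $a$. Define
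\[
A_ky=y_1\,\big(1,-\alpha_{k,2}/n,\dots,-\alpha_{k,n}/n\big)^\top\enspace.
\]
The largest singular value of $A_k$ tends to one.

Take $\delta=o(n^{-1/4})$ with $\rho_n+n^{-1/2}=o(\delta)$. At the signal $\delta(n,0,\dots,0)$, a given selector picks some index $k$ with probability at most $1/M$. For this $k$, let $F=\delta(n,U_2,\dots,U_n)$, where the $U_i$ are independent and $U_i$ has the law of $U$ given $a=\alpha_{k,i}$. By the fact above, we still have $\Prob(\lh=k)\le1/M+o(1)$.

The vector $F-A_lY$ has first coordinate $-\varepsilon_1$, and other coordinates $\delta(U_i+\alpha_{l,i})+\varepsilon_1\alpha_{l,i}/n$. The terms in $\varepsilon_1$ contribute $O(|\varepsilon_1|n^{-1/2})$ to its $\ell_p$ norm. Therefore $\delta^{-1}\norm{F-A_lY}_p$ converges in mean to $\norm{U+a}_p$ if $l=k$, and to $\norm{U+a'}_p$ otherwise. Averaging Eq.~\eqref{eq.oracle} over $F$ contradicts Eq.~\eqref{eq.M}. \qed

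\section{Kernel density estimation (proof of Theorem~\ref{thm.kde})}\label{A.kde}

For any density $f\in L_p$, we have $\norm{K_h*f-f}_p\to0$ as $h\to0$. For fixed $h$, the law of large numbers in $L_p$ gives $\E\norm{f_{n,h}-K_h*f}_p\to0$. Hence $R_n^\star(f)\to0$.

For fixed $h$, the second convergence is uniform over densities supported on $[0,1]$. Indeed, rounding the observations to a grid of $j$ points shows that
\begin{equation}\label{eq.unif}
\E\norm{f_{n,h}-K_h*f}_p\le2\sup_{|t|\le1/j}\norm{K_h(\cdot+t)-K_h}_p+\norm{K_h}_p\sqrt{j/n}\enspace.
\end{equation}

\subsection{Lower bound}

Write $R_n(f)=\E\norm{\fh_n-f}_p$. Fix $c\in(0,c_p)$ and $n_0\ge1$, and let
\[
\mathcal U=\{f\in\mathcal D:R_n(f)>cR_n^\star(f)\text{ for some }n\ge n_0\}\enspace.
\]
We show that $\mathcal U$ is open and dense. Baire's theorem, applied over all $n_0$ and all rational $c$, then proves part (i).

\paragraph{Openness.} If $f,\tilde f\in\mathcal D$ are at distance $\theta<1/2$, then $(1-2\theta)f\le\tilde f\le(1+2\theta)f$. Therefore
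\[
R_n(\tilde f)\ge(1-2\theta)^nR_n(f)-\theta\enspace,\qquad R_n^\star(\tilde f)\le(1+2\theta)^nR_n^\star(f)+\theta\enspace,
\]
and $\mathcal U$ is open.

\paragraph{Density.} Let $V$ be uniform on a list $v_1,\dots,v_l$ with mean one and $\norm{V-1}_p>c\norm{V}_p$. Put $\bar v=\max_i|v_i|\ge1$. Take $f\in\mathcal D$ with values in $[1/2+\delta\bar v,\,3/2-\delta\bar v]$ on $[0,1]$, for some $\delta>0$. Such densities are dense and $\delta$ can be decreased at will. So it suffices to find an element of $\mathcal U$ within distance $\delta\bar v$ of $f$. Let $\epsilon>0$ be small, and make the following choices in order.

First, choose $h$ with $\norm{K_h*f-f}_p\le\epsilon\delta$.

Second, choose an integer $k$ with $2\bar v\,\omega\le\epsilon$, where $\omega=\sup_{|t|\le1/k}\norm{K_h(\cdot+t)-K_h}_1$. Let $g$ be a function supported on $[0,1]$, bounded by $\bar v$, with zero integral on each interval $[i/k,(i+1)/k]$. In $K_h*g(x)$, we may subtract from $y\mapsto K_h(x-y)$ its average on each interval. The difference is bounded by $Q(x-y)$, where
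\[
Q=k\int_{-1/k}^{1/k}|K_h-K_h(\cdot-t)|\,\mathrm dt
\]
satisfies $\norm{Q}_1\le2\omega$. Young's inequality gives
\begin{equation}\label{eq.osc}
\norm{K_h*g}_p\le\epsilon\enspace.
\end{equation}
Let $u$ equal $1$ on the first half of each interval, $-1$ on the second half, and $0$ outside $[0,1]$. Set $f_1=f+\delta u\in\mathcal D$.

Third, choose $n\ge n_0$ so large that $R_n^\star(f_1)\le\epsilon^2\delta/2$, and that the left-hand side of Eq.~\eqref{eq.unif} is at most $\epsilon\delta$ for all densities in $\mathcal D$. If $f_1\in\mathcal U$, we are done. Otherwise $R_n(f_1)\le\epsilon^2\delta$, so the event
\[
E=\{\norm{\fh_n-f_1}_p\le\epsilon\delta\}
\]
has probability at least $1-\epsilon$ under $f_1$.

Fourth, cut $[0,1]$ into $j$ equal cells, where $j\ge n^2/\epsilon$ is a multiple of $2k$. Cut each cell into $l$ equal parts. On these parts, let the function $w$ take the values $v_1,\dots,v_l$ in cyclic order, with a uniformly random shift chosen independently in each cell. Then $f_w=f+\delta uw$ belongs to $\mathcal D$. Its value at each point has mean $f_1$, and its values in different cells are independent.

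Consequently, the average of $f_w^{\otimes n}$ equals $f_1^{\otimes n}$ at all samples whose points lie in distinct cells. The other samples have probability at most $\frac32\binom n2/j\le\epsilon$ under $f_1$. Hence there is a $w$ such that $E$ has probability at least $1-2\epsilon$ under $f_w$. Since $\norm{f_w-f_1}_p=\delta\norm{V-1}_p$,
\[
R_n(f_w)\ge(1-2\epsilon)\,\delta\,\big(\norm{V-1}_p-\epsilon\big)\enspace.
\]
On the other hand, the bandwidth $h$ and Eq.~\eqref{eq.osc} with $g=uw$ give
\[
R_n^\star(f_w)\le\epsilon\delta+\norm{K_h*f-f}_p+\delta\norm{K_h*(uw)}_p+\delta\norm{uw}_p\le\delta\big(\norm{V}_p+3\epsilon\big)\enspace.
\]
For $\epsilon$ small enough, $f_w\in\mathcal U$. \qed

\subsection{Two lemmas on kernel estimators}

We now work under the assumptions of part (ii). Constants may depend on $K$, $p$ and $f$.

\begin{lemma}\label{le.rate}
There is $\kappa>0$ such that $R_n^\star(f)\ge n^{-1/2+\kappa}$ for large $n$. If $\E\norm{f_{n,h_n}-f}_p\to0$, then $h_n\in[n^{-2},1]$ for large $n$.
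\end{lemma}

\begin{proof}
Let $\phi$ be the characteristic function of $f$, and $\phi_n$ that of the sample. We have $1-\widehat K(t)\ge c\min(t^2,1)$, and $|\phi|\ge1/2$ near zero. The Jensen and Hausdorff-Young inequalities give
\begin{equation}\label{eq.bias}
\E\norm{f_{n,h}-f}_p\ge\norm{K_h*f-f}_p\ge c\,\norm{(1-\widehat K(h\cdot))\phi}_{p'}\ge c'\min(h^2,1)\enspace.
\end{equation}
Thus a vanishing risk forces $h_n\to0$. If $h_n<n^{-2}$, the estimator is supported on a set of measure $O(1/n)$, and its loss is at least $\norm{f}_p-o(1)$. This proves the second claim.

For $p=1$, the first claim follows from a theorem of Devroye and Penrod \cite{DP}, see also \cite[Chapter~5]{DG}: for a bounded, even, compactly supported probability density $K$ and for every density $f$, we have $\liminf_n n^{2/5}R_n^\star(f)>0$.

Let $p>1$. For $|t|$ large, $|\phi(t)|\le1/2$. Then $\phi_n(t)-\phi(t)$ has second absolute moment at least $3/(4n)$ and fourth absolute moment $O(n^{-2})$, so $\E|\phi_n(t)-\phi(t)|\ge c/\sqrt n$. Also $\widehat K(ht)\ge1/2$ for $|t|\le c/h$. Hence, for small $h$,
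\[
2\,\E\norm{f_{n,h}-f}_p\ge\E\norm{f_{n,h}-K_h*f}_p\ge c\,\big\lVert\widehat K(h\cdot)\,\E|\phi_n-\phi|\big\rVert_{p'}\ge c'h^{-1/p'}n^{-1/2}\enspace.
\]
We use this bound for $h\le n^{-1/5}$, and Eq.~\eqref{eq.bias} otherwise.
\end{proof}

The next lemma is an $L_p$ version of a sample size comparison in \cite[Chapter~10]{DL01}.

\begin{lemma}\label{le.sub}
For $1\le m\le n/2$ and all $h>0$,
\[
\E\norm{f_{n-m,h}-f}_p\le\big(1+12\sqrt{m/n}\big)\,\E\norm{f_{n,h}-f}_p\enspace.
\]
\end{lemma}

\begin{proof}
Let $S_k=k(f_{k,h}-K_h*f)$ and $D_k=\E\norm{S_k}_p$. By Jensen's inequality, $D_k$ is nondecreasing and $D_n/n\le2\,\E\norm{f_{n,h}-f}_p$.

Let $j=\lfloor n/m\rfloor\ge n/(2m)$, and write $S_{jm}$ as a sum of $j$ independent copies $B_i$ of $S_m$. Symmetrization, Khintchine's inequality and $p\le2$ give
\[
D_n\ge\frac1{\sqrt8}\,\E\Big\lVert\Big(\sum_iB_i^2\Big)^{1/2}\Big\rVert_p\ge\frac1{\sqrt8}\,\E\Big(\sum_i\norm{B_i}_p^2\Big)^{1/2}\ge\sqrt{j/8}\;D_m\enspace.
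\]
Since $f_{n-m,h}-f_{n,h}=\frac{m}{n(n-m)}S_{n-m}-\frac1n(S_n-S_{n-m})$, the expected norm of this difference is at most $(2m/n+4\sqrt{m/n})D_n/n$. The result follows.
\end{proof}

\subsection{Upper bound}

Let $m=\lfloor n/\ln n\rfloor$ and $\eta=1/\ln n$, with $n$ large.

\paragraph{Candidates.} Take a geometric grid of $[n^{-2},1]$ with ratio $1+n^{-3}$. For $h$ in this grid, let $g_h$ be the step function obtained by averaging $f_{n-m,h}$ on the cells $[in^{-4},(i+1)n^{-4})$, $i\in\mathbb Z$. Since $K$ is Lipschitz with compact support, every $f_{n-m,h}$ with $h\in[n^{-2},1]$ is within $O(1/n)$ of some candidate in $L_p$. By Lemmas~\ref{le.rate} and~\ref{le.sub}, $r=\min_h\norm{g_h-f}_p$ satisfies
\begin{equation}\label{eq.r}
\E r\le(1+o(1))\,R_n^\star(f)\enspace.
\end{equation}
Moreover, $r=O(n)$ surely.

All candidates vanish outside $N=O(n^5)$ cells. Multiplying by a constant, we identify step functions on these cells isometrically with $(\R^N,\norm{\cdot}_p)$. We run the aggregation algorithm in dimension $N$, with radii $\mathcal R=\{2^k/n:0\le k\le\lceil3\log_2n\rceil\}$, and call its output $\fh_n$. The role of $F$ is played by the cell averages of $f$.

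\paragraph{Validation.} Each test corresponds to a step function $\varphi$ with $\norm{\varphi}_{p'}\le1$, and $\ps{\varphi}{F}$ corresponds to $\int\varphi f$. There are $\exp(O(\ln^4n))$ tests, and they depend only on the first $n-m$ observations. They satisfy $|\varphi|\le n^2$. Also, $\int\varphi^2f\le1$ if $p=1$, and $\int\varphi^2f\le\norm{f}_\infty^{2/p'}$ if $p>1$.

Split the last $m$ observations into $k=\lceil\ln^5n\rceil$ blocks of size $\lfloor m/k\rfloor$. Let $Z(\varphi)$ be the median of the block averages of $\varphi(X_i)$. By the Chebyshev and Hoeffding inequalities, $|Z(\varphi)-\int\varphi f|=O(\sqrt{k/m})$ with probability at least $1-e^{-k/8}$. A union bound over the tests, together with $W\le2n^2$, gives $\E W=O(\ln^3(n)/\sqrt n)$.

\paragraph{Conclusion.} Let $g$ be a candidate attaining $r$. By Jensen's inequality, its distance to $F$ is at most $r$. Proposition~\ref{pro.agg}, with the smallest $R\in\mathcal R$ such that $R\ge r$, gives
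\[
\int\psi(\fh_n-g)\,(\fh_n-f)\le2W+12\eta r+8/n\enspace.
\]
Here we could replace $F$ by $f$ because $\psi(\fh_n-g)$ is constant on cells and vanishes outside the $N$ cells. Lemma~\ref{le.center}, applied in $L_p(\R)$, yields
\[
\E\norm{\fh_n-f}_p\le(c_p+12\eta)\,\E r+O\big(\ln^3(n)/\sqrt n\big)\enspace.
\]
Part (ii) follows from Eq.~\eqref{eq.r} and Lemma~\ref{le.rate}. \qed

\end{document}
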